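\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\mf}{\mathbb{F}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\PGO}{\mathrm{PGO}^+}
\newcommand{\SO}{\mathrm{O}^+}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\act}{act}

\title{The values of the $J$-invariant of algebras with involution}
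\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every degree, which tuples occur as the $J$-invariant of a central simple algebra with quadratic pair (orthogonal involution, if the characteristic is not $2$) of trivial discriminant. Besides the restrictions given by the Steenrod operations there is exactly one further family, which ties the parameters of higher degree to the Tits algebras. The restrictions hold over every field, and each remaining tuple is realized over a field of characteristic $2$. More precisely, the ideals of the modulo $2$ Chow ring of $\PGO_{2n}$ generated by the rational cycles of a torsor are exactly the Hopf ideals stable under the Steenrod operations. The examples are built from binary codes and Artin--Schreier subvarieties of the orthogonal Grassmannian.
\end{abstract}

\maketitle

\tableofcontents

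\section*{Introduction}

The {\em $J$-invariant} of a quadratic form was defined by Vishik \cite{Vi}. It lists the rational generators of the Chow ring of the maximal orthogonal Grassmannian. Petrov, Semenov and Zainoulline \cite{PSZ} extended it to semisimple groups of inner type, and proved that it governs the motivic decomposition of the variety of Borel subgroups. For a given type there are finitely many candidates for this invariant, and a basic problem is to decide which of them occur.

For an algebra of degree $2n$ with orthogonal involution of trivial discriminant, the invariant is a tuple $J=(j_1,\dots,j_r)$. The Steenrod operations impose conditions on $(j_2,\dots,j_r)$, and the tuples which satisfy them are called {\em admissible}. Vishik asked whether all admissible values occur for quadratic forms \cite[Question 5.13]{Vi}; see \cite{In} for recent work on forms in the powers of the fundamental ideal. For involutions the answer is negative. Using triality, Qu\'eguiner-Mathieu, Semenov and Zainoulline \cite{QSZ} showed that in degree $8$ exactly three admissible values are missing, namely $(1,2,0)$, $(2,1,0)$ and $(2,2,0)$. Later, Zhykhovich \cite{Zh} proved their conjecture that $(j_2,\dots,j_r)$ is unchanged by generic splitting of the algebra, and expressed $j_1$ through the indices of the Tits algebras. This reduces the computation of $J$ for a given algebra to quadratic forms, but it does not say which values of $j_1$ and $(j_2,\dots,j_r)$ can be combined.

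The aim of this paper is to give the list of values in all degrees. We encode $J$ by the integer $j=j_1$ and the set
\[
N=N(J)=\{(2i-3)2^s \mid 2\le i\le r,\ 0\le s<j_i\}\subset\{1,\dots,n-1\}.
\]
By a {\em digit} of an integer we mean a power of $2$ which occurs in its binary expansion. Our main result, Thm.~\ref{main.thm}, states that $J$ occurs over some field if and only if the following two conditions hold:
\begin{itemize}
\item[(S)] if $m\in N$, and $2^s<m$ is not a digit of $m$, then $m-2^s\in N$;
\item[(T)] if $m\in N$, and $2^s<2^{j}$ is not a digit of $m$, then $m+2^s\in N$.
\end{itemize}
Condition (S) is admissibility. Condition (T) accounts for the three exceptions in degree $8$, and it excludes $44$ of the $120$ admissible values in degree $16$. Petrov and Semenov \cite{PS} refined the $J$-invariant to a Hopf ideal in the Chow ring of the split group. In these terms we prove in Thm.~\ref{hopf.thm} that, for $\PGO_{2n}$, every Hopf ideal stable under the Steenrod operations comes from a torsor.

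The necessity of (S) and (T) is proved in \S\ref{main.sec} over an arbitrary field. The idea of deriving restrictions from the comultiplication is due to \cite{PS}, and our formula for the comultiplication is an algebraic counterpart of the one of Baum and Browder \cite{BB}. Most of the work goes into the converse, for which one has to make some cycles rational while keeping the others irrational. In \S\ref{code.sec} we attach to $N$ a binary code $C$, closely related to the decreasing monomial codes of \cite{BDOT}. In characteristic $2$ an open part of the orthogonal Grassmannian is given by additive equations, so that $C$ cuts out a subvariety $Z$ in it. In \S\ref{cycle.sec} we show by equivariant localization that the closure of $Z$ has a nonzero class modulo $2$. The required algebra comes from the generic torsor of a finite group scheme which preserves $Z$ (\S\ref{real.sec}). Half-spin groups and small degrees are treated in \S\ref{appl.sec}.

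The construction of $Z$ depends on characteristic $2$. For fields of characteristic different from $2$, which is the setting of \cite{Vi} and \cite{QSZ}, we prove that (S) and (T) are necessary, but we do not prove that they are sufficient.

\subsection*{Notations}
The base field is arbitrary unless stated otherwise, and $\Ch$ denotes the Chow ring modulo $2$. We fix $n\ge 3$, with $2$-adic valuation $\nu$. We let $G=\PGO_{2n}$ and $G'=\SO_{2n}$ be the split groups, and $\iota\colon G'\to G$ the natural isogeny. A $G$-torsor amounts to a central simple algebra of degree $2n$ with a quadratic pair of trivial discriminant, together with a choice of a component of its Clifford algebra \cite[\S29.F]{BI}. In characteristic different from $2$, a quadratic pair is the same as an orthogonal involution.

For integers $u,m\ge0$ we write $u\subset m$ if every digit of $u$ is a digit of $m$. By Lucas' theorem, this holds if and only if $\binom mu$ is odd. For a finite set $N$ of integers, $|N|$ is its cardinality and $\|N\|$ is the sum of its elements. All Hopf algebras are commutative, graded, connected and finite dimensional over $\mf$. All their ideals and subalgebras are homogeneous.

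\section{Rational cycles and Hopf ideals}

\subsection*{Coideal subalgebras}
A subalgebra $R$ of a Hopf algebra $\BB$ is a {\em coideal subalgebra} if $\Delta(R)\subset R\otimes\BB$. For $u$ in its augmentation ideal $R^+$ we then have $\Delta(u)\in 1\otimes u+R^+\otimes\BB$, so $R^+\BB$ is a Hopf ideal. We recall a classical argument, cf.~\cite[\S4]{MM}.

\begin{lem}\label{free.lem}
Let $R\subset\BB$ be a coideal subalgebra and $I=R^+\BB$. Then $\BB\simeq R\otimes\BB/I$ as graded $R$-modules, and
\[
R=\{u\in\BB\mid \Delta(u)-1\otimes u\in I\otimes\BB\}.
\]
\end{lem}

\begin{proof}
The right-hand side is a subalgebra $R'\supset R$. Let $b_0=1,b_1,\dots$ be homogeneous lifts of a basis of $\BB/I$. They generate $\BB$ over $R$, so it is enough to show that they are independent over $R'$. Suppose that $\sum u_ib_i=0$ with $u_i\in R'$ not all zero, and let $d$ be the largest degree of a $b_i$ with $u_i\ne0$. Apply $\Delta$ and project to $(\BB/I)^d\otimes\BB$. We get $\sum_{\deg b_i=d}\bar b_i\otimes u_i=0$, a contradiction.
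\end{proof}

For a Hopf subalgebra $R$, the lemma also holds with the two tensor factors exchanged.

\subsection*{The $J$-invariant}

\begin{ntt}\label{steenrod}
We denote by $\Sq$ the total Steenrod operation on the Chow rings of smooth varieties. It is a ring homomorphism which commutes with pull-backs and field extensions, and its component $\Ch^k\to\Ch^{2k}$ is the square. See \cite[Ch.~XI]{EKM} in characteristic different from $2$, and \cite{Pr} in characteristic $2$. On split flag varieties it is given by the same formulas in all characteristics ({\em loc.\ cit.}).

Let $E$ be a right $G$-torsor over a field $K$. We let $R(E)$ be the image of the restriction map $\Ch(E)\to\Ch(E_{\bar K})=\Ch(G)$. Equivalently, $R(E)$ is the pull-back to $G$ of the ring of rational cycles on the variety of Borel subgroups. By the Bruhat decomposition, $\Ch(E)\otimes\Ch(G)\to\Ch(E\times G)$ is onto, so the action $E\times G\to E$ shows that $R(E)$ is a coideal subalgebra. Hence
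\[
I(E)=R(E)^+\Ch(G)
\]
is a Hopf ideal stable under $\Sq$. This is the $J$-invariant in the sense of \cite[\S4]{PS}.
\end{ntt}

\begin{ntt}\label{Jfacts}
The $J$-invariant in the sense of \cite{PSZ} and \cite{QSZ} is a tuple $J(E)=(j_1,\dots,j_r)$ with $r=[\frac{n+2}2]$. The degrees of its entries are $d_1=1$ and $d_i=2i-3$ for $i\ge2$. The entries are bounded by
\begin{equation}\label{bounds}
0\le j_1\le\nu,\qquad 0\le j_i\le\bigl[\log_2\tfrac{2n-1}{d_i}\bigr]\quad(i\ge2).
\end{equation}
For odd $n$ we keep the entry $j_1=0$, which is omitted in \cite{QSZ}. The tuple does not depend on the chosen component of the Clifford algebra. Let $y\in\Ch^1(G)$ be the class of the fundamental weight $\omega_1$. We use the following three properties, of which the first is the definition of $j_1$.
\begin{enumerate}
\item $j_1$ is the smallest integer $s$ such that $y^{2^s}\in R(E)$.
\item The Poincar\'e polynomial of $\Ch(G)/I(E)$ is
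\[
\prod_{i=1}^r\frac{1-t^{d_i2^{j_i}}}{1-t^{d_i}}=\frac{1-t^{2^{j_1}}}{1-t}\prod_{k\in N(J(E))}(1+t^k),
\]
see \cite[\S5]{PSZ} and \cite[\S4]{PS}.
\item The greatest common divisor of the degrees of the finite splitting fields of $E$ has $2$-adic valuation at most $j_1+\dots+j_r$ \cite[Prop.~6.6]{PSZ}.
\end{enumerate}
\end{ntt}

\subsection*{Torsors induced from finite group schemes}
Let $H$ be a finite group scheme over a field $F$, not necessarily reduced. The equivariant Chow ring $\Ch_H(Y)$ of a smooth quasi-projective $H$-variety $Y$ is computed on the quotients $(O\times Y)/H$, where $O$ is an open subset of a representation on which $H$ acts freely \cite{EG1}. These quotients are smooth, since $O\times Y$ is smooth and faithfully flat over them.

Given a homomorphism $H\to G$, let $H$ act on $G$ by left translations. We fix a nonempty $O$, and denote by $E_H$ the generic fiber of the $G$-torsor $(O\times G)/H\to O/H$.

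\begin{lem}\label{generic.lem}
The ring $R(E_H)$ is the image of the forgetful map $\Ch_H(G)\to\Ch(G)$. In particular, $R(E_H)\subset R(E_{H'})$ for every subgroup scheme $H'\subset H$.
\end{lem}

\begin{proof}
The maps $\Ch_H(G)\to\Ch((O\times G)/H)\to\Ch(E_H)$ are onto by homotopy invariance and localization. Their composite with the restriction to the geometric fiber is the forgetful map.
\end{proof}

\section{The Chow ring of the adjoint group}

\begin{ntt}\label{quadric}
Let $Q\subset\PP^{2n-1}$ be the split quadric, and let $X$ be one of the two components of the variety of maximal totally isotropic subspaces. We denote by $\WW$ the tautological bundle on $X$ and fix a rational point $W_0\in X$. Let $h$ be the hyperplane class and $l=[\PP(W_0)]\in\Ch^{n-1}(Q)$.

The elements $h^i$ and $lh^i$, $0\le i<n$, form a basis of $\Ch(Q)$, and $h^n=0$. The subspaces of the other family have class $l+h^{n-1}$. Moreover,
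\[
\Sq(h)=h(1+h),\qquad\Sq(l)=l(1+h)^n,
\]
see \cite[\S68, \S78]{EKM}. Define $e_k\in\Ch^k(X)$ by
\begin{equation}\label{incidence}
[\PP(\WW)]=1\otimes l+\sum_{k=1}^{n-1}e_k\otimes h^{n-1-k}\in\Ch(X\times Q).
\end{equation}
The square-free monomials in $e_1,\dots,e_{n-1}$ form a basis of $\Ch(X)$, and the Chern classes of $\WW$ of positive degree vanish modulo $2$; see \cite{Vi} or \cite[\S86]{EKM}.

The map $G'\to X$, $g\mapsto gW_0$, is a torsor under an extension of $\GL_n$ by a split unipotent group. The pull-back along such a torsor is onto, and its kernel is generated by the Chern classes of the associated vector bundle. We therefore identify $\Ch(X)$ with $\Ch(G')$. The character group of a maximal torus of $G'$ is generated by the roots and $\omega_1$. So Grothendieck's presentation of the Chow ring of a split group \cite{Gr} shows that $\iota^*$ induces an isomorphism
\begin{equation}\label{mody}
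\Ch(G)/(y)\simeq\Ch(G')=\Ch(X).
\end{equation}
\end{ntt}

\begin{ntt}
Consider the action $\act\colon G\times Q\to Q$. We have $\act^*(h)=y\otimes1+1\otimes h$. Define elements $e_k\in\Ch^k(G)$ by
\begin{equation}\label{coaction}
\act^*(l)=1\otimes l+\sum_{k=1}^{n-1}e_k\otimes h^{n-1-k},
\end{equation}
and put $e_k=0$ for $k\ge n$. The notation is justified by assertion (4) below.
\end{ntt}

\begin{prop}\label{structure.prop}
The following hold in $\Ch(G)$.
\begin{enumerate}
\item The element $y$ is primitive and $y^{2^\nu}=0$.
\item For $1\le m<n$ we have $\Delta(e_m)=1\otimes e_m+\sum_{i=0}^{m-1}\binom mi e_{m-i}\otimes y^i$.
\item We have $\Sq(e_k)=\sum_{i}\binom ki e_{k+i}$. In particular, $e_k^2=e_{2k}$.
\item The isomorphism \eqref{mody} maps $e_k$ to $e_k$.
\item Conjugation by a reflection fixes $y$ and maps $e_k$ to $e_k+y^k$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Every element of degree $1$ is primitive. From $h^n=0$ we get $(y+h)^n=0$ in $\Ch(G)\otimes\Ch(Q)$, and the coefficient of $h^{n-2^\nu}$ is $y^{2^\nu}$.

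(2) By associativity of the action,
\[
\sum_m\Delta(e_m)\,h^{n-1-m}=\sum_m(1\otimes e_m)\,h^{n-1-m}+\sum_k(e_k\otimes1)(1\otimes y+h)^{n-1-k}.
\]
Hence the coefficient of $e_k\otimes y^i$ in $\Delta(e_{k+i})$ is $\binom{n-1-k}i$. By (1) we may assume $i<2^\nu$. Since $2^\nu$ divides $n$, we then have $\binom{n-1-k}{i}\equiv\binom{-1-k}{i}\equiv\binom{k+i}{i}$ modulo $2$.

(3) By (1), $(1+y+h)^n=(1+h)^n$. Applying $\Sq$ to \eqref{coaction}, we get
\[
\sum_k\Sq(e_k)\,(h+h^2)^{n-1-k}=(1+h)^n\sum_me_mh^{n-1-m}\quad\text{in }\Ch(G)[h]/(h^n).
\]
This equation determines the $\Sq(e_k)$. The stated values satisfy it, as one sees by multiplying the identity
\[
\sum_{0\le i\le m/2}\binom{m-i}i(h+h^2)^i=\frac{(1+h)^{m+1}-(-h)^{m+1}}{1+2h}
\]
by $(h+h^2)^{n-1-m}$ and reducing modulo $2$ and $h^n$.

(4) The preimage of $\PP(\WW)$ under $G'\times Q\to X\times Q$, $(g,x)\mapsto(g^{-1}W_0,x)$, is the preimage of $\PP(W_0)$ under the action. So $\iota^*(e_k)$ is the antipode of $e_k\in\Ch(X)=\Ch(G')$. It is primitive by (2), hence fixed by the antipode.

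(5) A reflection fixes $h$ and maps $l$ to $l+h^{n-1}$. Since $\act^*(h^{n-1})=(y+h)^{n-1}$, conjugation maps $e_k$ to $e_k+\binom{n-1}ky^k$. The binomial coefficient is odd for $k<2^\nu$, and $y^k=0$ otherwise.
\end{proof}

Comparing dimensions with the table \cite[4.13]{PSZ}, we see that $y^{2^\nu}=0$ and $e_k^2=e_{2k}$ are defining relations of $\Ch(G)$. In particular this ring, with $\Delta$ and $\Sq$, does not depend on the base field.

\section{The main theorem and the restrictions}\label{main.sec}

We will prove:

\begin{thm}\label{main.thm}
For a tuple $J=(j_1,\dots,j_r)$ within the bounds \eqref{bounds}, the following are equivalent.
\begin{enumerate}
\item[(i)] Over some field, $J$ is the $J$-invariant of a central simple algebra of degree $2n$ with a quadratic pair of trivial discriminant.
\item[(ii)] The pair $(j,N)=(j_1,N(J))$ satisfies {\rm(S)} and {\rm(T)}.
\item[(iii)] Every field of characteristic $2$ has a finitely generated extension over which $J$ is the $J$-invariant of such an algebra.
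\end{enumerate}
\end{thm}

\begin{thm}\label{hopf.thm}
A Hopf ideal of $\Ch(\PGO_{2n})$ is of the form $I(E)$, for a torsor $E$ over some field, if and only if it is stable under the Steenrod operations.
\end{thm}

In this section we prove the necessity of (S) and (T), and reduce both theorems to the implication (ii)$\Rightarrow$(iii).

\begin{dfn}
Let $I\subset\Ch(G)$ be a Hopf ideal. The smallest exponent $s$ with $y^s\in I$ is a power of $2$, because $y$ is primitive. We write it as $2^{j(I)}$, and we put
\[
N(I)=\{k\mid e_k\notin I+(y)\}\subset\{1,\dots,n-1\}.
\]
\end{dfn}

\begin{lem}\label{poincare.lem}
The Poincar\'e polynomials of $\Ch(G)/(I+(y))$ and $\Ch(G)/I$ are, respectively,
\[
\prod_{k\in N(I)}(1+t^k)\qquad\text{and}\qquad\frac{1-t^{2^{j(I)}}}{1-t}\prod_{k\in N(I)}(1+t^k).
\]
If $I=I(E)$, then $j(I)$ is the first entry of $J(E)$ and $N(I)=N(J(E))$.
\end{lem}

\begin{proof}
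Let $\BB_k\subset\Ch(G)/(I+(y))$ be the Hopf subalgebra generated by the primitive elements $e_m$, $m\ge k$. As a $\BB_{k+1}$-module it is free by Lemma~\ref{free.lem}, and it is generated by $1$ and $e_k$. For degree reasons, $e_k\notin\BB_{k+1}$ if $k\in N(I)$. This gives the first polynomial. The second follows by applying Lemma~\ref{free.lem} to the subalgebra of $\Ch(G)/I$ generated by $y$.

By the same lemma, the primitive element $y^{2^s}$ lies in $I(E)$ if and only if it lies in $R(E)$. So $j(I(E))=j_1$ by \ref{Jfacts}(1). A product $\prod_{k\in N}(1+t^k)$ determines the set $N$, so the last assertion follows from \ref{Jfacts}(2).
\end{proof}

\begin{prop}\label{restr.prop}
If $I$ is a Hopf ideal stable under $\Sq$, then $(j(I),N(I))$ satisfies {\rm(S)} and {\rm(T)}.
\end{prop}

\begin{proof}
Write $j=j(I)$ and $N=N(I)$. Condition (S) says that if $k\ge1$, $k\notin N$ and $2^s$ is a digit of $k$, then $k+2^s\notin N$. This follows from \ref{structure.prop}(3), since $I+(y)$ is stable under $\Sq$.

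Consider the group scheme $\mathcal K=\Spec\Ch(G)/I$. Its subgroup scheme $\mathcal K_0=\Spec\Ch(G)/(I+(y))$ is the kernel of $y\colon\mathcal K\to\mathbb G_a$, so it is normal. Let $g$ and $g_0$ be points of $\mathcal K$ and $\mathcal K_0$ with values in the same ring, and let $g_1=g^{-1}g_0g$. Evaluating $e_m$ on $gg_1=g_0g$ by \ref{structure.prop}(2), we find
\[
e_m(g_1)=\sum_{i=0}^{m-1}\binom mi\,y(g)^i\,e_{m-i}(g_0).
\]
If $m\notin N$, the left-hand side is zero. Taking for $(g,g_0)$ the universal point of $\mathcal K\times\mathcal K_0$ and separating bidegrees, we get $\binom mi\,y^i\otimes e_{m-i}=0$ in the coordinate ring of $\mathcal K\times\mathcal K_0$, for all $i<m$. Thus
\begin{equation}\label{delete}
m\notin N,\quad m<n,\quad i\subset m,\quad i<2^j\quad\Longrightarrow\quad m-i\notin N.
\end{equation}
Now let $k\in N$, and suppose that $2^s<2^j$ is not a digit of $k$. Then $m=k+2^s$ is smaller than $n$, because $2^j$ divides $n$. So \eqref{delete} gives $m\in N$.
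\end{proof}

This proves (i)$\Rightarrow$(ii) in Theorem~\ref{main.thm}, and (iii)$\Rightarrow$(i) is obvious.

\subsection*{Theorem~\ref{main.thm} implies Theorem~\ref{hopf.thm}}
One direction was noted in \ref{steenrod}. Let $I$ be a Hopf ideal stable under $\Sq$, with $j=j(I)$ and $N=N(I)$. We claim that there is $\gamma\in\mf$ such that $I$ equals
\[
I_\gamma=\bigl(y^{2^j},\ e_m+\gamma y^m\ (1\le m<n,\ m\notin N)\bigr).
\]

We compute in $\Ch(G)/I$. For $m\notin N$, we have $\Delta(e_m)=e_m\otimes1$ after reduction of the second factor modulo $y$. By Lemma~\ref{free.lem}, $e_m=\gamma_my^m$ for some $\gamma_m\in\mf$, which is unique if $m<2^j$ and irrelevant otherwise. Let $m<2^j$. By \eqref{delete}, no $k\subset m$ lies in $N$, and comparing $\Delta(\gamma_my^m)$ with \ref{structure.prop}(2) gives $\gamma_k=\gamma_m$ for $0\ne k\subset m$. In particular, $\gamma_m=\gamma_{2^s}$ for every digit $2^s$ of $m$. The relations $e_{2k}=e_k^2$ then give $\gamma_m=\gamma_{2^{j-1}}$. So $I\supset I_\gamma$ for some $\gamma$. The ring $\Ch(G)/I_\gamma$ has dimension at most $2^{j+|N|}$, and Lemma~\ref{poincare.lem} proves the claim.

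Since $e_{2k}=e_k^2$, the set $N$ contains $k$ whenever it contains $2k$. So $(j,N)$ comes from a tuple $J$. By Proposition~\ref{restr.prop} and Theorem~\ref{main.thm}, $J=J(E)$ for some $E$. The claim applies to $I(E)$, so both $I$ and $I(E)$ belong to $\{I_0,I_1\}$. If they differ, we twist the action of $G$ on $E$ by conjugation with a reflection. This exchanges $I_0$ and $I_1$ by \ref{structure.prop}(5). \qed

\medbreak

It remains to prove (ii)$\Rightarrow$(iii). In the next three sections we fix $j\le\nu$ and $N\subset\{1,\dots,n-1\}$ satisfying (S) and (T).

\section{The binary code of a $J$-invariant}\label{code.sec}

\begin{ntt}
Choose $L$ with $2^L\ge n$. We view $\Omega=\{0,\dots,2^L-1\}$ as the group $\mf^L$, with the addition without carries $\oplus$. It contains the subgroup $\Omega_j=\{0,\dots,2^j-1\}$. Let $S=\mf[a_0,\dots,a_{L-1}]$, with augmentation ideal $S^+$, and put $a(v)=\sum_{2^i\subset v}a_i$ for $v\in\Omega$.

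A {\em word} is a function $c\colon\Omega\to\mf$. It is {\em even} if its support has even cardinality. We consider the power sums
\[
p_k(c)=\sum_{v\in\Omega}c(v)\,a(v)^k\in S,
\]
which are linear in $c$. Let $c_m$ be the characteristic function of $\{v\mid v\subset m\}$. These words are linearly independent, since $m$ is the largest element in the support of $c_m$. The word $c_m$ is invariant under translation by the digits of $m$. If $u$ has no digit in common with $m$, then
\begin{equation}\label{translate}
\text{the translate of $c_m$ by $u$ is }\ \sum_{w\subset u}c_{m+w}.
\end{equation}
\end{ntt}

\begin{dfn}
The {\em code} $C$ of $N$ is the span of the words $c_m$, $m\in N$. For $d\in\Omega$, we denote by $C^d\subset C$ the subspace of words invariant under translation by $d$.
\end{dfn}

The words of $C$ are even and supported in $\{0,\dots,n-1\}$. By \eqref{translate} and (T), the code $C$ is stable under translation by $\Omega_j$. This is the only use of (T) in the construction. Condition (S) enters through the next lemma.

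\begin{lem}\label{digits.lem}
Let $m\in N$, let $2^b$ be a digit of $m$, and let $0<w<2^b$ have no digit in common with $m$. Then $m-2^b+w\in N$.
\end{lem}

\begin{proof}
We first show that if $k=2^{i_1}+\dots+2^{i_q}\notin N$, with $q\ge1$ and $i_1<\dots<i_q$, and if $t_s\ge i_s$ for all $s$, then $2^{t_1}+\dots+2^{t_q}\notin N$. Sorting the $t_s$ preserves the inequalities, so we may assume $t_1\le\dots\le t_q$. Raise the last exponent to $t_q$ one unit at a time, then the previous one to $t_{q-1}$, and so on. When the $s$-th exponent is about to go from $i$ to $i+1$, the later summands are divisible by $2^{i+1}$ and the earlier ones add up to less than $2^i$. So $2^i$ is a digit of the current sum, and by (S) we stay outside $N$.

Now write $w=2^{i_1}+\dots+2^{i_q}$ with increasing exponents, so that $i_s\le b-q+s-1$. Put $t_1=b-q+1$, and $t_s=b-q+s-1$ for $s\ge2$. Then $t_s\ge i_s$ and $\sum2^{t_s}=2^b$. Thus $m$ is obtained from $m-2^b+w$ by raising exponents, and the lemma follows.
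\end{proof}

\begin{prop}\label{code.prop}
The code $C$ has the following properties.
\begin{enumerate}
\item $\sum_{d\ne0}\dim C^d=\|N\|$.
\item $\sum_{c\in C}\prod_{k\in N}p_k(c)=\prod_{d\ne0}a(d)^{\dim C^d}$.
\item For each $k\ge1$ not in $N$ there are $s_{km}\in S^+$ such that
$p_k(c)=\sum_{m\in N}s_{km}\,p_m(c)$ for all $c\in C$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\delta=\det\bigl(p_k(c_m)\bigr)_{k,m\in N}$, which is homogeneous of degree $\|N\|$, and let $\delta'=\prod_{d\ne0}a(d)^{\dim C^d}$. We prove in three steps that $\delta=\delta'$.

{\em Step 1: $\delta\ne0$.} Let $B(k)$ be the set of exponents of the digits of $k$. We expand $a(v)^k=\prod_{i\in B(k)}a(v)^{2^i}$ and sum over $v\subset m$. A term which does not involve some $a_t$, $t\in B(m)$, is counted an even number of times. Hence
\[
p_k(c_m)=\sum_{\varphi}\ \prod_{i\in B(k)}a_{\varphi(i)}^{2^i},
\]
where $\varphi$ runs over the surjections $B(k)\to B(m)$. The terms of $\delta$ are therefore indexed by a permutation $\pi$ of $N$ and surjections $\varphi_k\colon B(k)\to B(\pi(k))$. Counting elements, all the $\varphi_k$ are bijections. So the family of integers $\varphi_k(i)$, indexed by the pairs $(k,i)$ with $k\in N$ and $i\in B(k)$, is a rearrangement of the family of the integers $i$. Give $a_t$ the weight $t$. The weight of a term is $\sum_{(k,i)}2^i\varphi_k(i)$. By the rearrangement inequality it is maximal exactly when $\varphi_k(i)=i$ for all $(k,i)$, which forces $\pi$ to be the identity. There is a single term of maximal weight, so $\delta\ne0$.

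{\em Step 2: $\delta'$ divides $\det\bigl(p_k(c_m)\bigr)_{k\in N',\,m\in N}$ for every set $N'$ of $|N|$ positive integers.} Let $d\ne0$. If $c\in C^d$, then $a(d)$ divides $p_k(c)$, as we see by pairing $v$ with $v\oplus d$. The determinant does not change if the $c_m$ are replaced by another basis of $C$. Choosing a basis which contains a basis of $C^d$, we see that it is divisible by $a(d)^{\dim C^d}$. The linear forms $a(d)$ are pairwise coprime, which gives the assertion.

{\em Step 3: $\deg\delta'\ge\|N\|$.} Let $m\in N$, and let $d\ne0$ be such that its largest digit $2^b$ is a digit of $m$. Put $m'=m-2^b$, and let $u$ be the sum of the digits of $d$ which are not digits of $m$. The sum of the translates of $c_{m'}$ by $2^b$ and by $2^b\oplus d$ is invariant under translation by $d$. The second translate is also the translate by $u$, so by \eqref{translate} the sum equals
\[
c_m+\sum_{0\ne w\subset u}c_{m'+w}.
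\]
This word lies in $C$ by Lemma~\ref{digits.lem}, hence in $C^d$. All the indices $m'+w$ are smaller than $m$, so for fixed $d$ these words are linearly independent. For fixed $m$, the number of possible $d$ is the sum of the digits of $m$, which is $m$. Hence $\sum_{d\ne0}\dim C^d\ge\|N\|$.

The three steps give $\delta=\delta'$, and (1) follows. For (2), write $c=\sum_{m\in N}\epsilon_mc_m$, expand the product, and sum over $\epsilon\in\mf^N$. Only the terms which involve every $\epsilon_m$ survive. So the left-hand side of (2) is the permanent of the matrix $(p_k(c_m))$, which equals $\delta$.

Finally, by Step 1 the equations in (3) have a unique solution in the fraction field of $S$. By Cramer's rule and Step 2, $s_{km}$ lies in $S$. It is homogeneous of degree $k-m\ne0$, so it lies in $S^+$.
\end{proof}

\begin{rem}
If $n=2^j$, the code $C$ is, up to a renumbering of the coordinates, a decreasing monomial code in the sense of \cite{BDOT}. This class contains the Reed--Muller codes and the polar codes. The words used in Step 3 are similar to those obtained there from the action of the triangular affine group.
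\end{rem}

\section{A cycle on the orthogonal Grassmannian}\label{cycle.sec}

In this section and the next one, the base field $F$ has characteristic $2$.

\subsection*{A finite group scheme}

\begin{ntt}\label{group}
We write the split form as an orthogonal sum of planes indexed by $0\le v<n$,
\[
q=\sum_{v=0}^{n-1}z_v(x_v+z_v),
\]
and we take $W_0=\{z=0\}$. Three subgroups of $G'$ will be used.
\begin{itemize}
\item The group scheme $D=\mu_2^L$, with character group $\Omega$, acts on the plane $v$ through the character $v$.
\item A word $c$ supported in $\{0,\dots,n-1\}$ acts by $z_v\mapsto z_v+c(v)x_v$. This is a product of reflections, one for each $v$ in the support, and it maps $W_0$ to $W_c=\{z_v=c(v)x_v\text{ for all }v\}$. In this way $C$ is a subgroup of $G'$.
\item An element $\tau\in\Omega_j$ permutes the planes by $v\mapsto v\oplus\tau$. This makes sense because $2^j$ divides $n$. It lies in $G'$ because it preserves $W_0$.
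\end{itemize}
The group $\Omega_j$ normalizes $C$, and $C$ commutes with $D$. The commutator of $\tau\in\Omega_j$ with a point $t$ of $D$ is the scalar $\tau(t)$. So we get a homomorphism
\[
H=D\times(C\rtimes\Omega_j)\longrightarrow G.
\]
\end{ntt}

\subsection*{Equivariant classes}

\begin{ntt}\label{equiv}
We have $\Ch_D(\mathrm{pt})=S$, where $a(v)$ is the Chern class of the character $v$. The group $D$ lies in the maximal torus $T\subset G'$ which preserves the two isotropic lines of each plane. The Schubert cells of $X$ and $Q$ are representations of $T$. Hence $\Ch_D(X)$, $\Ch_D(Q)$ and $\Ch_D(X\times Q)$ are free $S$-modules on the Schubert classes, and the ordinary Chow rings are their quotients by $S^+$.

The fixed points of $T$ in $X$ are the $W_c$, for $c$ even and supported in $\{0,\dots,n-1\}$. We write $u(c)\in S$ for the restriction of $u\in\Ch_D(X)$ to $W_c$. The weights of $D$ in the tangent space at any $W_c$ are the $v\oplus w$, $v<w<n$, so the Euler class $\eta=\prod_{v<w}a(v\oplus w)$ is nonzero. We have the localization formula
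\begin{equation}\label{bott}
\int_Xu=\sum_c\frac{u(c)}{\eta},\qquad u\in\Ch_D(X),
\end{equation}
where $\int_X\colon\Ch_D(X)\to S$ is the push-forward. Indeed, the formula holds for $T$ by \cite{EG2}. After clearing denominators it is an identity in the integral $T$-equivariant Chow ring of the point, which specializes to $S$. This proves \eqref{bott} for the Schubert classes, hence for all $u$.
\end{ntt}

\begin{lem}\label{lift.lem}
For $1\le k<n$, the class $e_k\in\Ch^k(X)$ has a lift $\tilde e_k\in\Ch_D^k(X)$ such that $\tilde e_k(c)=p_k(c)$ at every fixed point $W_c$.
\end{lem}

\begin{proof}
Consider $h$ and $l=[\PP(W_0)]$ as equivariant classes. The $h^i$ and $lh^i$, $0\le i<n$, form an $S$-basis of $\Ch_D(Q)$. By \eqref{incidence}, the equivariant class of $\PP(\WW)$ is $1\otimes l+\sum_{k\ge1}\varepsilon_k\otimes h^{n-1-k}$, for some lifts $\varepsilon_k$ of the $e_k$. Restricting to $W_c$, we get
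\[
[\PP(W_c)]=l+\sum_{k=1}^{n-1}\varepsilon_k(c)\,h^{n-1-k}.
\]
Suppose that two words $c'$ and $c''$, of any parity, differ only at $v$. Then $\PP(W_{c'})\cup\PP(W_{c''})$ is cut out in $Q$ by the $n-1$ equations $z_w=c'(w)x_w$, $w\ne v$. Its class is therefore $g(h)/(h+a(v))$, where
\[
g(h)=\prod_{w<n}(h+a(w))=h^n+g_1h^{n-1}+\dots+g_n.
\]
Passing from the zero word to $c$ one coordinate at a time, we obtain
\[
\sum_{k=1}^{n-1}\varepsilon_k(c)\,h^{n-1-k}=\sum_vc(v)\frac{g(h)}{h+a(v)}=g(h)\sum_{k\ge1}p_k(c)\,h^{-k-1}.
\]
The term $k=0$ is absent on the right because $c$ is even. Hence $\varepsilon_k(c)=p_k(c)+\sum_{0<i<k}g_i\,p_{k-i}(c)$, and we define inductively $\tilde e_k=\varepsilon_k+\sum_{0<i<k}g_i\,\tilde e_{k-i}$.
\end{proof}

The next proposition will show that the generators $e_k$, $k\in N$, are not rational.

\begin{prop}\label{lower.prop}
Let $u\in\Ch_D(X)$ be homogeneous of positive degree, and assume that $u(c)$ is the same for all $c\in C$. Then the image of $u$ in $\Ch(X)$ lies in the ideal $\mathfrak a=(e_k\mid k\notin N)$. Moreover, $e_k\notin\mathfrak a$ for $k\in N$.
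\end{prop}

\begin{proof}
Let $M$ be the image of the restriction map from $\Ch_D(X)$ to the ring of functions $C\to S$. The class of the point $W_c$ maps to $\eta$ times the characteristic function of $c$. So the graded $S$-module $M$ has rank $2^{|N|}$, and $\dim M/S^+M\ge2^{|N|}$.

By Lemma~\ref{lift.lem} and Proposition~\ref{code.prop}(3), the surjection $\Ch(X)\to M/S^+M$ kills $\mathfrak a$. The ring $\Ch(X)/\mathfrak a$ is spanned by the $2^{|N|}$ square-free monomials in the $e_k$, $k\in N$. Therefore these monomials form a basis, and $\Ch(X)/\mathfrak a=M/S^+M$. Finally, $u$ restricts to a constant function with value in $S^+$, which is zero in $M/S^+M$.
\end{proof}

\subsection*{The Artin--Schreier subvariety}

\begin{ntt}\label{Z}
Let $U$ be the open set of maximal totally isotropic subspaces, of either family, which are graphs $z=\beta x$ of $n\times n$ matrices. It contains all the $W_c$, which correspond to $\beta=\diag(c)$. Since the characteristic is $2$,
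\[
q(x,\beta x)=\sum_{v,w}\beta_{vw}x_vx_w+\sum_{v,w}\beta_{vw}^2x_w^2 .
\]
So $U$ is defined by the equations $\beta_{vw}=\beta_{wv}$ and $\beta_{vv}=\sum_w\beta_{vw}^2$.

For $d\in\Omega$, let $\beta^{(d)}$ be the function $v\mapsto\beta_{v,v\oplus d}$ on $\Omega$, taken to be zero when one of the two indices is at least $n$. The symmetry of $\beta$ means that each $\beta^{(d)}$ is invariant under translation by $d$. The other equations read
\begin{equation}\label{AS}
\beta^{(0)}+\Fr(\beta^{(0)})=\sum_{d\ne0}\Fr(\beta^{(d)}),
\end{equation}
where $\Fr$ squares all the coordinates.

We define $Z\subset U$ by the linear conditions
\[
\beta^{(d)}\in C\otimes_{\mf}F\quad\text{for all }d\in\Omega,
\]
and we let $\bar Z$ be its closure.
\end{ntt}

\begin{prop}\label{upper.prop}
The scheme $\bar Z$ is an $H$-stable closed subscheme of $X$ of pure dimension $\|N\|$, and
\[
\deg\Bigl([\bar Z]\cdot\prod_{k\in N}e_k\Bigr)=1\in\mf.
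\]
\end{prop}

\begin{proof}
Consider the representation $A_C=\bigoplus_{d\ne0}C^d\otimes F$, where $D$ acts on the summand $d$ through the character $d$. The map $Z\to A_C$, $\beta\mapsto(\beta^{(d)})_{d\ne0}$, is $D$-equivariant. A word of $C^d$ vanishes at $v$ unless both $v$ and $v\oplus d$ are smaller than $n$. So every point of $A_C$ defines the off-diagonal part of a symmetric $n\times n$ matrix. The space $C\otimes F$ is stable under $\Fr$, because $C$ is defined over $\mf$. By \eqref{AS}, the map $Z\to A_C$ is thus a pull-back of the isogeny $1+\Fr$ of $C\otimes F$, which is an \'etale $C$-torsor.

It follows that $Z$ is smooth, of pure dimension $\|N\|$ by Proposition~\ref{code.prop}(1). Each of its components meets the fiber over $0$, which is $\{W_c\mid c\in C\}\subset X$. Hence $Z\subset X$. The tangent space of $Z$ at each of these points is $A_C$.

The group $D$ multiplies each $\beta^{(d)}$ by a scalar, a word $c\in C$ adds $c$ to $\beta^{(0)}$, and $\tau\in\Omega_j$ translates each $\beta^{(d)}$ by $\tau$. So $Z$ is $H$-stable. The same holds for $\bar Z$, since $H\times Z$ is schematically dense in $H\times\bar Z$.

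We now apply \eqref{bott} to the equivariant class $[\bar Z]\prod_{k\in N}\tilde e_k$. All the fixed points lie in $U$, and $\bar Z\cap U=Z$. So $[\bar Z](c)=0$ if $c\notin C$. If $c\in C$, then $[\bar Z](c)$ is the Euler class of the normal space of $Z$ at $W_c$, that is $\eta/\prod_{d\ne0}a(d)^{\dim C^d}$. By Lemma~\ref{lift.lem} and Proposition~\ref{code.prop}(2),
\[
\int_X[\bar Z]\prod_{k\in N}\tilde e_k=\frac{\sum_{c\in C}\prod_{k\in N}p_k(c)}{\prod_{d\ne0}a(d)^{\dim C^d}}=1.
\]
Forgetting the action of $D$ gives the result.
\end{proof}

\section{Realization}\label{real.sec}

By Lemma~\ref{poincare.lem}, the following statement gives the implication (ii)$\Rightarrow$(iii), and so completes the proof of Theorems~\ref{main.thm} and~\ref{hopf.thm}.

\begin{thm}\label{real.thm}
Let $H\to G$ be as in \ref{group}, and let $I=I(E_H)$. Then $N(I)=N$ and $j(I)=j$.
\end{thm}

\begin{proof}
Put $R_0=\iota^*R(E_H)$. This is a coideal subalgebra of $\Ch(G')=\Ch(X)$, and the quotient by the ideal generated by $R_0^+$ is $\Ch(G)/(I+(y))$.

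{\em The inclusion $N(I)\supset N$.} The subgroup $H'=D\times C$ of $H$ is also a subgroup of $G'$, and $\iota$ is $H'$-equivariant. By Lemma~\ref{generic.lem}, $R_0$ is contained in the image of $\Ch_{H'}(G')\to\Ch(G')$. The pull-back $\Ch_{H'}(X)\to\Ch_{H'}(G')$ is onto, for the reason given in \ref{quadric}. So each homogeneous element of $R_0^+$ lifts to $\Ch_{H'}(X)$. The image $u\in\Ch_D(X)$ of such a lift takes the same value at all the $W_c$, $c\in C$, because $C$ permutes these points transitively and commutes with $D$. Proposition~\ref{lower.prop} gives $R_0^+\subset\mathfrak a$, and therefore $N\subset N(I)$.

{\em The equality $N(I)=N$.} By Lemmas~\ref{free.lem} and~\ref{poincare.lem}, the top degree of $R_0$ is $\dim X-\|N(I)\|$. On the other hand, $[\bar Z]$ lifts to $\Ch_H(X)$, and the map $G\to X$, $g\mapsto gW_0$, is $H$-equivariant. So $[\bar Z]\in R_0$ by Lemma~\ref{generic.lem}. By Proposition~\ref{upper.prop}, this is a nonzero element of degree $\dim X-\|N\|$. Hence $\|N(I)\|\le\|N\|$, and $N(I)=N$.

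{\em The inequality $j(I)\le j$.} The linear subspace $\{x_v=0\text{ for }v\in\Omega_j\}$ of $\PP^{2n-1}$ is $H$-stable and has class $h^{2^j}$. Pulling back along an orbit map $G\to\PP^{2n-1}$, we get $y^{2^j}\in R(E_H)$.

{\em The inequality $j(I)\ge j$.} The subgroup $H''=D\times\Omega_j$ is the group attached to the pair $(j,\emptyset)$, which also satisfies (S) and (T). By what we have proved, $J(E_{H''})=(j'',0,\dots,0)$ for some $j''$. Moreover, $j''\le j(I)$ by Lemma~\ref{generic.lem}.

Write $H''=(\mu_2\times\zz/2)^j\times\mu_2^{L-j}$. Separating the first $j$ binary coordinates of the index $v$ from the others, we decompose the quadratic space as $(F^2)^{\otimes j}\otimes V'$. The factor $\mu_2^{L-j}$ acts linearly on $V'$. Each factor $\mu_2\times\zz/2$ acts projectively on its copy of $F^2$, by $\diag(1,t)$ and by the exchange of the coordinates. Twisting $M_2(F)$ by the torsor with Kummer class $t$ and Artin--Schreier class $b$ gives the quaternion algebra $[b,t)$. So the algebra of $E_{H''}$ is Brauer equivalent to
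\[
[b_0,t_0)\otimes\dots\otimes[b_{j-1},t_{j-1}),
\]
where the $b_i$ and $t_i$ are independent variables. This is a division algebra of degree $2^j$, so $2^j$ divides the degree of every finite splitting field of $E_{H''}$. By \ref{Jfacts}(3), $j\le j''$.
\end{proof}

\begin{ex}\label{qf.ex}
For $j=0$, the torsor comes from a quadratic form over the field $F(t_0,\dots,t_{L-1},\,b_m\ (m\in N))$. Twisting the plane $v$ gives the binary form
\[
\Bigl(\prod_{2^i\subset v}t_i\Bigr)\cdot\Bigl[1,\sum_{m\in N,\ v\subset m}b_m\Bigr].
\]
Since $[1,b]$ is additive in $b$ up to Witt equivalence, the sum of these planes is Witt equivalent to the sum of quadratic Pfister forms
\[
\sum_{m\in N}\Bigl(\bigotimes_{2^i\subset m}\langle1,t_i\rangle\Bigr)\otimes[1,b_m].
\]
The generators $e_k$ which are not rational for this form are exactly those with $k\in N$. This is the characteristic $2$ form of the assertion in \cite[Question 5.13]{Vi}.
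\end{ex}

\section{Applications}\label{appl.sec}

\subsection*{Tits algebras and the parameters of higher degree}
In \cite{QSZ}, the indices of the Tits algebras are compared with the parameters of degree one. Condition (T) shows that they constrain the other parameters as well. Let $(A,\sigma)$ be an algebra of degree $2n$ with orthogonal involution of trivial discriminant, over a field of characteristic different from $2$. Let $\ii_A$, $\ii_+$ and $\ii_-$ be the $2$-adic valuations of the indices of $A$ and of the two components of its Clifford algebra. Zhykhovich \cite{Zh} proved that
\[
j_1=\min\{\nu,\ \ii_A,\ \max\{\ii_+,\ii_-\}\}.
\]
Together with Theorem~\ref{main.thm}, this gives:

\begin{cor}
Let $s<\min\{\nu,\ii_A,\max\{\ii_+,\ii_-\}\}$ and $N=N(J(A,\sigma))$. If $m\in N$ and $2^s$ is not a digit of $m$, then $m+2^s\in N$. In particular, if $n$ is even and $A$ is not split, then for each even $m\in N$ the parameter of degree $m+1$ is nonzero.
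\end{cor}

\subsection*{Half-spin groups}
For even $n$, the $J$-invariant of a torsor under the split half-spin group of type $\mathrm D_n$ has entries of degrees $1,3,\dots,n-1$.

\begin{cor}
A tuple $(j_1,j_3,\dots,j_r)$ is the $J$-invariant of a half-spin torsor over some field if and only if $(j_1,0,j_3,\dots,j_r)$ satisfies \eqref{bounds}, {\rm(S)} and {\rm(T)}.
\end{cor}

\begin{proof}
The group $\Ch^1(G)$ is the quotient of the weight lattice by the root lattice. Its nonzero elements are $y$ and the classes $e_1$, $e_1+y$ of the two half-spin weights. By \cite[\S2]{MT}, the class of a weight lies in $R(E)$ if and only if its Tits algebra is split. So $j_2=0$ if and only if a component of the Clifford algebra is split, that is, if and only if $E$ lifts to one of the two half-spin groups. The lift has the same variety of Borel subgroups as $E$. By \cite[Thm.~5.13]{PSZ}, the two torsors give the same polynomial $\prod_i(1-t^{d_i2^{j_i}})/(1-t^{d_i})$. Hence the $J$-invariant of the lift is $(j_1,j_3,\dots,j_r)$, and Theorem~\ref{main.thm} applies.
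\end{proof}

\subsection*{Small degrees}
Write $m\Rightarrow k$ for the condition that $m\in N$ implies $k\in N$. For $n\le8$, condition (S) consists of
\[
2\Rightarrow1,\qquad4\Rightarrow2,\qquad4\Rightarrow3,\qquad5\Rightarrow3,\qquad6\Rightarrow5,
\]
and condition (T) consists of
\[
\begin{array}{llll}
2\Rightarrow3,&4\Rightarrow5,&6\Rightarrow7&\quad\text{if }j_1\ge1,\\
1\Rightarrow3,&4\Rightarrow6,&5\Rightarrow7&\quad\text{if }j_1\ge2,\\
1\Rightarrow5,&2\Rightarrow6,&3\Rightarrow7&\quad\text{if }j_1=3.
\end{array}
\]
In degree $8$, the conditions $2\Rightarrow3$ and $1\Rightarrow3$ exclude $(1,2,0)$, $(2,2,0)$ and $(2,1,0)$. So we recover the restrictions of \cite{QSZ} without triality. In degree $12$, the admissible values which do not occur are $(1,2,0,0)$ and $(1,3,1,0)$. The table gives the number of values which occur for each $j_1$.

\medbreak

\begin{center}
\begin{tabular}{c|cccc|c|c}
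degree & $j_1=0$ & $j_1=1$ & $j_1=2$ & $j_1=3$ & total & admissible\\\hline
$8$ & $6$ & $5$ & $4$ & & $15$ & $18$\\
$12$ & $11$ & $9$ & & & $20$ & $22$\\
$16$ & $30$ & $22$ & $15$ & $9$ & $76$ & $120$
\end{tabular}
\end{center}

\medbreak

\end{document}
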